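\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\cdfin}{\underline{cd}}
\DeclareMathOperator{\gdfin}{\underline{gd}}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\free}{\mathrm{free}}

\begin{document}

\title[]{The proper geometric dimension can be almost twice the virtual cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite extensions of right-angled Coxeter groups for which the ratio of the proper geometric dimension to the virtual cohomological dimension is arbitrarily close to $2$. Thus the ratio $3/2$, reached by Leary and Nucinkis in 2003, is not a universal bound. Our groups have cocompact classifying spaces for proper actions. They are built one prime at a time, by an iterated reflection construction whose homology is controlled by Chevalley's theorem on polynomials over finite fields.
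\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a discrete group. A $G$-CW-complex is a model for $\underline EG$ when its stabilizers are finite and every finite subgroup of $G$ has a contractible set of fixed points. The least dimension of a model is the {\it proper geometric dimension} $\gdfin(G)$.

If $G$ is virtually torsion-free, then $\gdfin(G)\geqslant\vcd(G)$. Equality holds for mapping class groups of closed orientable surfaces \cite{AMP14} and for lattices in semisimple Lie groups \cite{ADMS17,Lac}. Colin, Jim\'enez Rolland, Le\'on \'Alvarez and S\'anchez Salda\~na \cite{CJLS26} recently proved it for mapping class groups of punctured non-orientable surfaces, with three possible exceptions.

Equality can fail, so the strong form of a question of Brown \cite{Bro79} has a negative answer. Leary and Nucinkis \cite{LN03} found groups with $\vcd=2m$ and $\gdfin=3m$, and Leary and Petrosyan \cite{LP17} obtained the same values for groups with a cocompact model. Further examples appear in \cite{MP13,DP14,DS17}. As far as we know, all published examples satisfy $\gdfin(G)\leqslant\frac32\vcd(G)$, and it has remained open whether this inequality holds for every virtually torsion-free group. We show that it does not, and that no constant smaller than $2$ can replace $3/2$.

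\begin{theorem}\label{Thm:Main}
For all integers $k,m\geqslant1$ there is a semidirect product $G=W\rtimes Q$, where $W$ is a finitely generated right-angled Coxeter group and $Q$ is a finite nilpotent group, such that
\[
\vcd(G)\leqslant m(k+1)+k\qquad\text{and}\qquad \gdfin(G)=m(2k+1).
\]
Moreover, $G$ has a cocompact model for $\underline EG$ of dimension $m(2k+1)$.
\end{theorem}

For instance, $k=3$ and $m=5$ give a group with $\vcd(G)\leqslant23$ and $\gdfin(G)=35$. The theorem follows from Theorem \ref{Thm:OnePrime}, which provides one direct factor of $G$ for each of $m$ primes. We do not decide whether the ratio $\gdfin/\vcd$ can reach or exceed $2$.

\subsection{Groups of a given virtual cohomological dimension}
Taking $m=k$ and multiplying by a free abelian group, we obtain examples in every dimension.

\begin{corollary}\label{Cor:Main}
For every $n\geqslant3$ there is a virtually torsion-free group $G$, with a cocompact model for $\underline EG$, such that $\vcd(G)=n$ and $\gdfin(G)\geqslant 2n-5\sqrt n$.
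\end{corollary}

\subsection{Overview of the proof and the paper}
For comparison, we recall the strategy of \cite{CJLS26}, which goes back to Aramayona and Mart\'inez-P\'erez \cite[Theorem 3.3]{AMP14}. It bounds the proper cohomological dimension by
\[
\cdfin(G)\leqslant\max\{\vcd(WF)+\lambda(F)\ :\ F\leqslant G\text{ finite}\},
\]
where $WF$ is the Weyl group of $F$ and $\lambda(F)$ is its length. The idea is to examine a model one isotropy type at a time. A stratum can carry cohomology above $\vcd(G)$ only because it is bounded by strata with larger stabilizers, and each step in a chain of finite subgroups accounts for at most one extra degree. In \cite{CJLS26} the Weyl groups shrink fast enough to absorb these extra degrees. By contrast, we repeatedly bound the free stratum by new singular strata, so that its dimension grows by two while ordinary homology gains only one degree.

Fix a prime $p$. In Section \ref{sec:construction} we build finite posets $P_0,\ldots,P_k$ with actions of $p$-groups. To obtain $P_i$ we multiply $P_{i-1}$ by a circle, take the cone, and glue copies of this cone along their faces using an elementary abelian $p$-group. The characters of that group are polynomials of small degree in many variables. In Section \ref{sec:norm} we apply Chevalley's theorem to these polynomials, and deduce that certain maps of permutation modules are injective away from $p$. In Section \ref{sec:homology} we recognize these maps as boundary maps. It follows that $P_k$, which has dimension $2k$, has no homology above degree $k$ away from $p$. In Section \ref{sec:groups} we pass to Coxeter groups and take a product over $m$ primes. Over any field, at most one factor then has large cohomological dimension.

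Several ingredients come from earlier work. Extending a right-angled Coxeter group by a finite group, and detecting $\gdfin$ relative to the singular set, is the method of \cite{LP17}; see also \cite{DMP16}. Coxeter groups whose dimension depends on the coefficients go back to \cite{BM91}, and products of such groups for different primes were used in \cite{Dra97,DL98} to show that $\vcd$ is not additive. Using a finite development as the input for the next one is modeled on the constructions of Januszkiewicz--\'Swi\c atkowski \cite{JS03} and Osajda \cite{Osa13}. The injectivity statements are relative versions of norm relations in finite groups, for which see \cite{BFHP22}.

\section{Preliminaries}

\subsection{The free stratum}
We write $\cdfin(G)$ for the Bredon cohomological dimension of $G$ for the family of finite subgroups. It satisfies $\cdfin(G)\leqslant\gdfin(G)$. For a $G$-space $X$, let $X^{\free}$ be the set of points with trivial stabilizer.

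\begin{lemma}\label{lem:lower}
Let $X$ be a cocompact model for $\underline EG$ of dimension $d$. If $X^{\free}/G$ is a non-empty $d$-manifold without boundary, then $\cdfin(G)=\gdfin(G)=d$.
\end{lemma}

\begin{proof}
Let $X^{s}=X-X^{\free}$. Consider the Bredon module whose value at $G/1$ is the trivial module $\F_2$ and whose other values are zero. The Bredon cochain complex of $X$ with these coefficients is the cellular cochain complex of $(X/G,X^{s}/G)$ over $\F_2$. Since $X/G$ is compact, its cohomology in degree $d$ is $H^d_c(X^{\free}/G;\F_2)\neq0$. Hence $d\leqslant\cdfin(G)\leqslant\gdfin(G)\leqslant d$.
\end{proof}

\subsection{Right-angled Coxeter groups}
Let $L$ be a finite flag complex. The group $W_L$ has one generator of order two for each vertex of $L$, and adjacent generators commute. A simplex $\sigma$, possibly empty, generates a finite subgroup $W_\sigma$. We denote by $L[S]$ the full subcomplex on a set of vertices $S$. The empty complex has reduced homology and cohomology in degree $-1$.

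\begin{theorem}\label{thm:Davis}
Let a finite group $Q$ act simplicially on $L$.
\begin{itemize}
\item[(a)] The order complex of the poset of cosets $wW_\sigma$, ordered by inclusion, is a model for $\underline E(W_L\rtimes Q)$.
\item[(b)] The group $W_L$ is virtually torsion-free, and $\vcd(W_L)$ is the largest $n$ such that $\widetilde H^{n-1}(L[S];\Z)\neq0$ for the complement $S$ of some, possibly empty, simplex.
\end{itemize}
\end{theorem}

The complex in (a) is a subdivision of the Davis complex, which is CAT(0) and carries a proper isometric action of $W_L\rtimes Q$; see \cite[Chapter 12]{Dav08} and \cite{LP17}. For (b) see \cite[Corollary 8.5.5]{Dav08}.

\subsection{Homology of posets}
The homology of a poset $P$ is that of its order complex $|P|$, with coefficients in a field $\K$. A {\it lower set} is a subset that contains $P_{\leqslant x}$ whenever it contains $x$. We write $\widehat P$ for $P$ with a greatest element $\hat1$ adjoined, so $|\widehat P|$ is the cone on $|P|$. An order-preserving map $f\colon P\to P'$ is {\it \'etale} if it maps each $P_{\leqslant x}$ isomorphically onto $P'_{\leqslant f(x)}$.

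We say that a finite poset $P$ has {\it local dimension} at most $d$ over $\K$, and write $\ld(P)\leqslant d$, if
\[
H_n(P_{\leqslant x},P_{<x})=0\qquad\text{for all }x\in P\text{ and all }n>d.
\]
This condition passes to any finite poset with an \'etale map to $P$.

\begin{lemma}\label{lem:posets}
Let $P$ and $P'$ be finite posets.
\begin{itemize}
\item[(a)] Let $f\colon P\to P'$ be \'etale, let $S'\subseteq P'$ be a lower set, and put $S=f^{-1}(S')$. If $f$ maps $P-S$ bijectively onto $P'-S'$, then it induces an isomorphism $H_*(P,S)\cong H_*(P',S')$.
\item[(b)] If $\ld(P)\leqslant d$ and $S$ is a lower set, then $H_n(S)=H_n(P,S)=0$ for $n>d$. In particular, $H_d(S)\to H_d(P)$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
The relative simplicial chain complex of $(P,S)$ has as a basis the chains whose largest element is not in $S$. In (a), the map $f$ gives a bijection between the two bases.

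For (b), if $T$ is a lower set and $x$ is minimal in $P-T$, then (a) gives $H_*(T\cup\{x\},T)\cong H_*(P_{\leqslant x},P_{<x})$. Add elements one at a time, going from $\emptyset$ to $S$ and from $S$ to $P$, and use the long exact sequences.
\end{proof}

\subsection{Developments}\label{sec:developments}
Let $E$ be a group and $P$ a finite poset. Suppose we are given subgroups $E_x\leqslant E$, for $x\in P$, with $E_x\supseteq E_y$ whenever $x\leqslant y$. The {\it development} $D(P,E)$ is the set of pairs $(x,eE_x)$, with $x\in P$ and $e\in E$, ordered by
\[
(x,eE_x)\leqslant(y,e'E_y)\quad\Longleftrightarrow\quad x\leqslant y\ \text{ and }\ eE_x=e'E_x.
\]
The projection $D(P,E)\to P$ is \'etale, and $x\mapsto(x,E_x)$ embeds $P$ as a lower set. Every $E$-orbit in $|D(P,E)|$ meets $|P|$ exactly once. A point of $|P|$ in an open simplex with largest vertex $x$ has stabilizer $E_x$. If a group $Q$ acts on $P$ and on $E$, with $q(E_x)=E_{qx}$, then $E\rtimes Q$ acts on $D(P,E)$.

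\begin{lemma}\label{lem:free}
Let $Q$ be a finite group and $M$ a finite non-empty $Q$-poset. Suppose that $P=\widehat M$ in the situation above, with $E_{\hat1}=1$ and $E_x\neq1$ for $x\in M$. Then $|D(\widehat M,E)|^{\free}/(E\rtimes Q)$ is homeomorphic to the open cone on $|M|$ if $Q=1$, and to $(|M|^{\free}/Q)\times\R$ if $Q\neq1$.
\end{lemma}

\begin{proof}
The points with trivial stabilizer in $E$ form the space $E\times O$, where $O=|\widehat M|-|M|$ is the open cone. So the orbit space in question is $O^{\free}/Q$. The cone point is fixed by $Q$, and its complement in $O$ is equivariantly homeomorphic to $|M|\times\R$.
\end{proof}

\subsection{Polynomials over finite fields}
A map between finite-dimensional $\F_p$-vector spaces has {\it degree at most $\Delta$} if its coordinates are given by polynomials of total degree at most $\Delta$. These bounds multiply under composition.

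\begin{theorem}[Chevalley \cite{Che35}]\label{thm:Chevalley}
Suppose that finitely many polynomials in $r$ variables over $\F_p$ vanish at the origin, and that the sum of their degrees is less than $r$. Then they have a common zero other than the origin.
\end{theorem}

\section{The posets}\label{sec:construction}

In this section we construct the posets $P_i$ and establish their combinatorial properties. A prime $p$ and an integer $k\geqslant1$ are fixed until the end of Section \ref{sec:homology}. Put
\[
t_0=1,\qquad t_i=p^{2t_{i-1}},\qquad \Delta_i=6t_{i-1}\qquad(1\leqslant i\leqslant k).
\]
The construction also depends on integers $r_1,\ldots,r_k\geqslant3$, which will be chosen in Section \ref{sec:norm}. It is essential that $t_i$ and $\Delta_i$ do not depend on them. Let $B_i=\F_p^{r_i}$. Subdivide a circle into $p^{r_i}-1$ edges, and identify these edges, in any order, with the non-zero vectors of $B_i$. Let $C_i$ be the poset of vertices and edges of this circle.

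For $0\leqslant i\leqslant k$ we define a finite $\F_p$-vector space $V_i$, a finite $p$-group $Q_i$ and a finite $Q_i$-poset $P_i$ with the following properties:
\begin{itemize}
\item the set of maximal elements of $P_i$ is $V_i$, and $Q_i$ acts on it by affine maps;
\item every element of $P_i$ lies below at most $t_i$ maximal elements.
\end{itemize}
We start with $V_0=P_0=\{0\}$ and $Q_0=1$. For $i\geqslant1$, set
\[
M_i=P_{i-1}\times C_i,
\]
with $Q_{i-1}$ acting trivially on $C_i$. The set of maximal elements of $M_i$ is $V_{i-1}\times(B_i-\{0\})$. For $x\in\widehat M_i$ let $\mu(x)$ be the set of those that lie above $x$. Thus $\mu(\hat1)=\emptyset$, and $1\leqslant|\mu(x)|\leqslant2t_{i-1}$ for $x\in M_i$.

Consider the space of functions $V_{i-1}\times B_i\to\F_p$ that have degree at most $\Delta_i$ and vanish on $V_{i-1}\times\{0\}$. Let $V_i$ be its dual, and let
\[
\varepsilon_i\colon V_{i-1}\times B_i\longrightarrow V_i
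\]
be the evaluation map. It has degree at most $\Delta_i$, and $\varepsilon_i(v,0)=0$. Affine substitutions preserve degrees, so $Q_{i-1}$ acts linearly on $V_i$, with $q\,\varepsilon_i(v,b)=\varepsilon_i(qv,b)$. Using the subgroups $V_{i,x}=\spn\varepsilon_i(\mu(x))$, define
\[
P_i=D(\widehat M_i,V_i)\qquad\text{and}\qquad Q_i=V_i\rtimes Q_{i-1}.
\]
The maximal elements of $P_i$ are the pairs $(\hat1,v)$, which we identify with the vectors $v\in V_i$. Those above $(x,v+V_{i,x})$ form the coset $v+V_{i,x}$, which has at most $t_i$ elements. Hence both properties hold for $P_i$.

\begin{lemma}\label{lem:independent}
The map $\varepsilon_i$ sends any $s\leqslant\Delta_i$ distinct maximal elements of $M_i$ to linearly independent vectors.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_s$ be these elements, and write $z_h=(v,b)$ for one of them. Take a linear form on $B_i$ that is non-zero at $b$. For each $l\neq h$, take an affine function on $V_{i-1}\times B_i$ that vanishes at $z_l$ but not at $z_h$. The product of these $s$ functions has degree at most $\Delta_i$ and vanishes on $V_{i-1}\times\{0\}$. It therefore defines a linear form on $V_i$, which is non-zero at $\varepsilon_i(z_l)$ exactly when $l=h$.
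\end{proof}

\begin{proposition}\label{prop:free}
For $1\leqslant i\leqslant k$, the complex $|P_i|$ has dimension $2i$, and $|P_i|^{\free}/Q_i$ is homeomorphic to $\R^{i+1}\times(S^1)^{i-1}$.
\end{proposition}

\begin{proof}
We have $|M_i|\cong|P_{i-1}|\times S^1$ equivariantly, so $\dim|P_i|=\dim|\widehat M_i|=\dim|P_{i-1}|+2$. By Lemma \ref{lem:independent}, $V_{i,x}\neq0$ for $x\in M_i$. Thus $Q_i\neq1$ for $i\geqslant1$, and Lemma \ref{lem:free} applies. For $i=1$ the orbit space is an open disc, and each later step multiplies it by $S^1\times\R$.
\end{proof}

Call a finite poset {\it Helly} if every non-empty set of maximal elements, any two of which have a common lower bound, has a greatest lower bound.

\begin{proposition}\label{prop:Helly}
The posets $P_0,\ldots,P_k$ are Helly.
\end{proposition}

\begin{proof}
This is clear for $P_0$. Suppose that $P_{i-1}$ is Helly. The poset $C_i$ is Helly because it has more than three edges, and hence so is the product $M_i$.

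Let $v_1,\ldots,v_s\in V_i$ pairwise have lower bounds in $P_i$. This means that each difference $v_h-v_l$ lies in some $V_{i,x}$. After a translation we may assume $v_1=0$. Then we can write $v_h=\sum_z g_h(z)\,\varepsilon_i(z)$, where $z$ runs over the maximal elements of $M_i$, the support of $g_h$ has at most $2t_{i-1}$ elements, and $g_1=0$. Since $\Delta_i=3\cdot2t_{i-1}$, Lemma \ref{lem:independent} shows that for every $x\in\widehat M_i$
\begin{equation}\label{eq:supports}
v_h-v_l\in V_{i,x}\quad\Longleftrightarrow\quad\supp(g_h-g_l)\subseteq\mu(x).
\end{equation}

Let $T$ be the union of the supports of the $g_h$, and let $z,z'\in T$. Choose $h$ and $l$ with $g_h(z)\neq0$ and $g_l(z')\neq0$. At least one of the functions $g_h-g_1$, $g_l-g_1$ and $g_h-g_l$ is non-zero at both $z$ and $z'$. By \eqref{eq:supports}, the elements $z$ and $z'$ have a common lower bound in $M_i$. Hence $T$ has a greatest lower bound $y\in\widehat M_i$, where $y=\hat1$ if $T$ is empty.

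By \eqref{eq:supports} again, the common lower bounds of $v_1,\ldots,v_s$ are the pairs $(x,V_{i,x})$ with $T\subseteq\mu(x)$, that is, with $x\leqslant y$. The greatest of them is $(y,V_{i,y})$.
\end{proof}

\section{Norm relations}\label{sec:norm}

In this section we choose $r_1,\ldots,r_k$ and prove Corollary \ref{cor:injective}, the algebraic input for our homology computation. We regard $Q_0\leqslant Q_1\leqslant\cdots\leqslant Q_k$ as a chain of subgroups.

Fix $1\leqslant j\leqslant k$ and non-zero vectors $b_l\in B_l$ for $j<l\leqslant k$. A subspace $A\leqslant V_j$ determines subspaces $A^{(l)}\leqslant V_l$ by
\[
A^{(j)}=A,\qquad A^{(l)}=\spn\{\varepsilon_l(a,b_l):a\in A^{(l-1)}\}\quad(j<l\leqslant k).
\]
Note that $0^{(l)}$, which comes from the zero subspace of $V_j$, is non-zero for $l>j$. Set
\[
\Lambda_{j-1}(A)=1,\qquad\Lambda_l(A)=A^{(l)}\rtimes\Lambda_{l-1}(A)\leqslant Q_l\quad(j\leqslant l\leqslant k).
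\]
These subgroups are well defined. Indeed, if $\Lambda_{l-1}(A)$ normalizes $A^{(l)}$, then the affine action of $\Lambda_l(A)$ on $V_l$ preserves $A^{(l)}$. So $\Lambda_l(A)$ permutes the spanning vectors of $A^{(l+1)}$. Both $A^{(l)}$ and $\Lambda_l(A)$ increase with $A$.

For a subset $U\subseteq B_j$ put $A_U=\spn\varepsilon_j(V_{j-1}\times U)$, and abbreviate $A_{\{b\}}$ to $A_b$. In particular $A_{\{0\}}=0$.

\begin{lemma}\label{lem:zeros}
For each $s\geqslant1$ there is an integer $c_j(s)\geqslant s$, depending only on $p$, $k$, $s$ and $|V_{j-1}|$, with the following property. Let $U\leqslant B_j$ be a subspace of dimension at least $c_j(s)$, let $j\leqslant l\leqslant k$, and let $\chi$ be a linear form on $V_l$ that vanishes on $0^{(l)}$. Then $\chi$ vanishes on $A_{U'}^{(l)}$ for some $s$-dimensional subspace $U'\leqslant U$.
\end{lemma}

\begin{proof}
We parametrize the subspaces $A_{U'}^{(l)}$ by polynomial maps in $u=(u_1,\ldots,u_s)\in B_j^s$. Let $\Theta_j$ be the set of linear combinations of the maps
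\[
u\longmapsto\varepsilon_j(v,a_1u_1+\cdots+a_su_s),\qquad v\in V_{j-1},\quad a_1,\ldots,a_s\in\F_p.
\]
For $l>j$, let $\Theta_l$ be the set of linear combinations of the maps $u\mapsto\varepsilon_l(\theta(u),b_l)$ with $\theta\in\Theta_{l-1}$. By induction on $l$,
\begin{equation}\label{eq:parametrization}
A^{(l)}_{\spn(u_1,\ldots,u_s)}=\{\theta(u):\theta\in\Theta_l\}\qquad\text{for every }u\in B_j^s.
\end{equation}
All these maps have degree at most $\Delta=\Delta_1\cdots\Delta_k$. Also $|\Theta_j|\leqslant p^{|V_{j-1}|p^s}$ and $|\Theta_l|\leqslant p^{|\Theta_{l-1}|}$. So every $|\Theta_l|$ is bounded by a number $\nu$ that depends only on $p$, $k$, $s$ and $|V_{j-1}|$. Put $c_j(s)=\nu\Delta+s$.

Let $1\leqslant h\leqslant s$, and suppose we have linearly independent $u_1,\ldots,u_{h-1}\in U$ such that $\chi\circ\theta$ vanishes at $(u_1,\ldots,u_{h-1},0,\ldots,0)$ for all $\theta\in\Theta_l$. For $h=1$ this is the hypothesis on $\chi$, by \eqref{eq:parametrization}. Let $w$ range over a complement of $\spn(u_1,\ldots,u_{h-1})$ in $U$, which has dimension greater than $\nu\Delta$. The equations
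\[
\chi\bigl(\theta(u_1,\ldots,u_{h-1},w,0,\ldots,0)\bigr)=0,\qquad\theta\in\Theta_l,
\]
have the solution $w=0$. By Theorem \ref{thm:Chevalley} they have a non-zero solution, which we take as $u_h$. After $s$ steps, \eqref{eq:parametrization} shows that $U'=\spn(u_1,\ldots,u_s)$ is as required.
\end{proof}

Define $s_{j,j-1}=1$ and $s_{j,l}=c_j(s_{j,l-1})$ for $j\leqslant l\leqslant k$. This is a non-decreasing sequence in $l$. It does not depend on $r_j,\ldots,r_k$ or on the vectors $b_l$. We may therefore choose $r_1,r_2,\ldots,r_k$ in turn so that
\begin{equation}\label{eq:choice}
r_j\geqslant\max\{3,s_{j,k}\}\qquad(1\leqslant j\leqslant k),
\end{equation}
and we fix such a choice from now on.

\begin{proposition}\label{prop:norm}
Let $\K$ be an algebraically closed field of characteristic different from $p$, and let $j-1\leqslant l\leqslant k$. If $U\leqslant B_j$ has dimension at least $s_{j,l}$ and $R$ is a representation of $\Lambda_l(A_U)$ over $\K$, then
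\[
R^{\Lambda_l(0)}=\sum_{b\in U-\{0\}}R^{\Lambda_l(A_b)}.
\]
\end{proposition}

\begin{proof}
The right side is contained in the left side. We prove the other inclusion by induction on $l$. For $l=j-1$ the groups are trivial and $U\neq0$, so it holds.

Let $l\geqslant j$. The group $E=A_U^{(l)}$ is an elementary abelian normal $p$-subgroup of $\Lambda_l(A_U)$. After choosing a primitive $p$th root of unity in $\K$, we decompose $R$ into eigenspaces $R_\chi$ indexed by the linear forms $\chi$ on $E$. For an orbit $\mathcal O$ of $\Lambda_l(0)$ on these forms, put $R_{\mathcal O}=\bigoplus_{\chi\in\mathcal O}R_\chi$. The summands $R_{\mathcal O}$ are $\Lambda_l(0)$-invariant, so it suffices to treat a non-zero vector $\xi\in R_{\mathcal O}$ fixed by $\Lambda_l(0)$.

Choose $\chi\in\mathcal O$ such that $\xi$ has a non-zero component in $R_\chi$. Since $0^{(l)}\leqslant E$ fixes $\xi$, the form $\chi$ vanishes on $0^{(l)}$. Extend $\chi$ linearly to $V_l$. By Lemma \ref{lem:zeros} there is a subspace $U'\leqslant U$ of dimension $s_{j,l-1}$ such that $\chi$ vanishes on $E'=A_{U'}^{(l)}$. The group $\Lambda_l(0)$ normalizes $E'$, because it is contained in $\Lambda_l(A_{U'})$. Hence every form in $\mathcal O$ vanishes on $E'$, and $\xi\in R^{E'}$.

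Now $R^{E'}$ is a representation of $\Lambda_{l-1}(A_{U'})$, and $\xi$ is fixed by $\Lambda_{l-1}(0)$. By induction, $\xi$ is a sum of vectors $\xi_b\in R^{E'}$, for $b\in U'-\{0\}$, with $\xi_b$ fixed by $\Lambda_{l-1}(A_b)$. Since $A_b^{(l)}\leqslant E'$, the vector $\xi_b$ is fixed by all of $\Lambda_l(A_b)$.
\end{proof}

\begin{corollary}\label{cor:injective}
Let $j\leqslant i\leqslant k$, and let $N=V_iV_{i-1}\cdots V_j$ be the kernel of $Q_i\to Q_{j-1}$. For every field $\K$ of characteristic different from $p$, the natural map
\[
\K[N/\Lambda_i(0)]\longrightarrow\bigoplus_{b\in B_j-\{0\}}\K[N/\Lambda_i(A_b)]
\]
is injective.
\end{corollary}

\begin{proof}
We may assume that $\K$ is algebraically closed. Let $R$ be the space of functions $N\to\K$, with $N$ acting by right translation. The dual of our map is the sum map $\bigoplus_bR^{\Lambda_i(A_b)}\to R^{\Lambda_i(0)}$. It is onto by \eqref{eq:choice} and Proposition \ref{prop:norm}, applied with $U=B_j$ and $l=i$.
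\end{proof}

\section{Homology away from $p$}\label{sec:homology}

In this section we prove Theorem \ref{Thm:Homology}, which says that $P_i$ has no homology above half its dimension. Throughout, $\K$ is a field of characteristic different from $p$.

We will cut $P_i$ along the circles $C_i,C_{i-1},\ldots,C_1$ in turn, so we first describe the pieces that arise. Let $0\leqslant j\leqslant i\leqslant k$, and choose an edge $b_l\in B_l-\{0\}$ of $C_l$ for each $j<l\leqslant i$. Put $Y_j=P_j$. For $j<l\leqslant i$, let $Y_l\subseteq P_l$ be the preimage of $Y_{l-1}\times\{b_l\}$ under the projection $P_l\to\widehat M_l$. We denote the last of these posets by
\[
P_j[b_{j+1},\ldots,b_i]=Y_i.
\]
The projections $Y_l\to Y_{l-1}$ are \'etale, so this poset has an \'etale map to $P_j$. For $j\geqslant1$, let $\rho$ be its composite with $P_j\to\widehat M_j$. By definition, for each edge $b$ of $C_j$,
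\begin{equation}\label{eq:slice}
\rho^{-1}(P_{j-1}\times\{b\})=P_{j-1}[b,b_{j+1},\ldots,b_i].
\end{equation}

\begin{lemma}\label{lem:slices}
Let $j\geqslant1$ and $N=V_iV_{i-1}\cdots V_j$. Then $P_j[b_{j+1},\ldots,b_i]$ is isomorphic, over $\widehat M_j$, to the development $D(\widehat M_j,N)$ given by the subgroups $N_x=\Lambda_i(V_{j,x})$.
\end{lemma}

\begin{proof}
Each $Y_l$ is $Q_l$-invariant. The projection $Y_l\to Y_{l-1}$ is equivariant with respect to $Q_l\to Q_{l-1}$, and its fibres are the $V_l$-orbits. Likewise, the fibres of $P_j\to\widehat M_j$ are the $V_j$-orbits. Hence the fibres of $\rho$ are the $N$-orbits.

Given $x\in\widehat M_j$, write $A=V_{j,x}$ and define $y_l\in Y_l$ by
\[
y_j=(x,A),\qquad y_l=\bigl((y_{l-1},b_l),\,V_{l,(y_{l-1},b_l)}\bigr).
\]
If the set of maximal elements of $P_{l-1}$ above $y_{l-1}$ is $A^{(l-1)}$, then $V_{l,(y_{l-1},b_l)}=A^{(l)}$, and this is the set of maximal elements of $P_l$ above $y_l$. By induction this holds for all $l$. An element $vq\in V_l\rtimes Q_{l-1}$ therefore fixes $y_l$ exactly when $v\in A^{(l)}$ and $q$ fixes $y_{l-1}$. The stabilizer of $y_j$ in $V_j$ is $A$, so the stabilizer of $y_i$ in $N$ is $\Lambda_i(A)$.

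The assignment $x\mapsto y_i$ is an order-preserving section of $\rho$. Thus $(x,nN_x)\mapsto ny_i$ is an order-preserving bijection from $D(\widehat M_j,N)$ to $Y_i$. It is an isomorphism because both posets are \'etale over $\widehat M_j$.
\end{proof}

\begin{theorem}\label{Thm:Homology}
For $0\leqslant i\leqslant k$ we have $\ld(P_i)\leqslant i+1$, and $H_n(P_i)=0$ for all $n>i$.
\end{theorem}

\begin{proof}
We use induction on $i$. The case $i=0$ is clear, so let $i\geqslant1$ and assume the theorem for all smaller indices. By the K\"unneth formula, $\ld(M_i)\leqslant i+1$ and $H_n(M_i)=0$ for $n>i$. Since $H_n(\widehat M_i,M_i)\cong\widetilde H_{n-1}(M_i)$, it follows that $\ld(\widehat M_i)\leqslant i+1$, and hence $\ld(P_i)\leqslant i+1$. By Lemma \ref{lem:posets}(b), it remains to show that $H_{i+1}(P_i)=0$. This is the case $j=i$ of the following statement:
\begin{equation}\label{eq:claim}
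H_{j+1}\bigl(P_j[b_{j+1},\ldots,b_i]\bigr)=0\quad\text{for all }0\leqslant j\leqslant i\text{ and all edges }b_{j+1},\ldots,b_i.
\end{equation}

We prove \eqref{eq:claim} by a second induction, on $j$. For $j=0$ the poset is \'etale over a point, so it is discrete. Let $j\geqslant1$, and identify $Y=P_j[b_{j+1},\ldots,b_i]$ with $D(\widehat M_j,N)$ by Lemma \ref{lem:slices}. Write $C_j^0$ for the set of vertices of $C_j$, and put
\[
Z=\rho^{-1}(M_j),\qquad Z^0=\rho^{-1}(P_{j-1}\times C_j^0),\qquad Z_b=\rho^{-1}(P_{j-1}\times\{b\}),
\]
where $b$ runs over the edges of $C_j$. Both $Z$ and $Z^0$ are lower sets of $Y$.

\smallskip
\noindent{\it Step 1: $H_{j+1}(Z)=0$.} Consider the map
\[
\coprod_b Z_b\times(C_j)_{\leqslant b}\longrightarrow Z,\qquad\Bigl(\bigl((y,b),nN_{(y,b)}\bigr),c\Bigr)\longmapsto\bigl((y,c),nN_{(y,c)}\bigr).
\]
It is \'etale, and it is bijective over $Z-Z^0$. The preimage of $Z^0$ is the union of the sets $Z_b\times(C_j)_{<b}$. Orient the circle $C_j$. Lemma \ref{lem:posets}(a) and the K\"unneth formula give isomorphisms
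\begin{equation}\label{eq:cut}
H_{q}(Z,Z^0)\cong\bigoplus_bH_{q-1}(Z_b)\qquad\text{for all }q.
\end{equation}
For $q=j+1$ the right side vanishes, by \eqref{eq:slice} and the case $j-1$ of \eqref{eq:claim}. The poset $Z^0$ is \'etale over $P_{j-1}$, so $\ld(Z^0)\leqslant j$ and $H_{j+1}(Z^0)=0$. Hence $H_{j+1}(Z)=0$.

\smallskip
\noindent{\it Step 2: the boundary map $\partial\colon H_{j+1}(Y,Z)\to H_j(Z)$ is injective.} The set $Y-Z$ is the fibre $N/\Lambda_i(0)$ of $\rho$ over $\hat1$. Since $H_j(P_{j-1})=0$, the map $\zeta\mapsto\zeta\times[C_j]$ is an isomorphism $H_{j-1}(P_{j-1})\to H_j(M_j)$. So Lemma \ref{lem:posets}(a) gives
\[
H_{j+1}(Y,Z)\cong\K[N/\Lambda_i(0)]\otimes H_{j+1}(\widehat M_j,M_j)\cong\K[N/\Lambda_i(0)]\otimes H_{j-1}(P_{j-1}).
\]
Under this identification, $\partial$ sends $n\Lambda_i(0)\otimes\zeta$ to the class $\zeta\times[C_j]$ in the copy $nM_j\subseteq Z$ of $M_j$. The $b$-component of the image of this class under \eqref{eq:cut} is the class $\zeta$ in the copy $n(P_{j-1}\times\{b\})\subseteq Z_b$ of $P_{j-1}$.

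For every $y\in P_{j-1}$ we have $V_{j,(y,b)}\leqslant A_b$, and therefore $N_{(y,b)}\leqslant\Lambda_i(A_b)$. Hence there is an order-preserving map
\[
Z_b\longrightarrow N/\Lambda_i(A_b)\times P_{j-1},\qquad\bigl((y,b),nN_{(y,b)}\bigr)\longmapsto\bigl(n\Lambda_i(A_b),y\bigr),
\]
where the set of cosets is a discrete poset. Compose $\partial$ with $H_j(Z)\to H_j(Z,Z^0)$, then with \eqref{eq:cut}, and then with the homomorphisms induced by these maps. The result is
\[
\K[N/\Lambda_i(0)]\otimes H_{j-1}(P_{j-1})\longrightarrow\bigoplus_b\K[N/\Lambda_i(A_b)]\otimes H_{j-1}(P_{j-1}),
\]
given by $n\Lambda_i(0)\otimes\zeta\mapsto(n\Lambda_i(A_b)\otimes\zeta)_b$. It is injective by Corollary \ref{cor:injective}, and hence so is $\partial$.

\smallskip
The two steps and the exact sequence of the pair $(Y,Z)$ give $H_{j+1}(Y)=0$. This proves \eqref{eq:claim}, and with it the theorem.
\end{proof}

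\section{The groups}\label{sec:groups}

In this section we attach a finite extension of a Coxeter group to $P_k$, and then prove the results stated in the introduction.

\begin{theorem}\label{Thm:OnePrime}
For every prime $p$ and every $k\geqslant1$ there is a finite flag complex $L$, with a simplicial action of a finite $p$-group $Q$, such that the following hold.
\begin{itemize}
\item[(a)] The group $G=W_L\rtimes Q$ has a cocompact model $X$ for $\underline EG$ of dimension $2k+1$, with $X^{\free}/G\cong\R^{k+2}\times(S^1)^{k-1}$.
\item[(b)] Let $S$ be a set of vertices of $L$ and $\K$ a field. Then $\widetilde H_n(L[S];\K)=0$ for $n>2k$. If the characteristic of $\K$ is not $p$, then $\widetilde H_n(L[S];\K)=0$ for $n>k$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $P=P_k$ and $Q=Q_k$. Let $L$ have vertex set $V_k$, and let its simplices be the subsets with a lower bound in $P$. By Proposition \ref{prop:Helly}, the complex $L$ is flag, and each non-empty simplex $\sigma$ has a greatest lower bound $\inf\sigma\in P$. Set $\inf\emptyset=\hat1$. For $x\in\widehat P$, let $\sigma(x)$ be the simplex formed by the elements of $V_k$ above $x$, so that $\sigma(\hat1)=\emptyset$.

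(a) Let $X=|D(\widehat P,W_L)|$, where the development is given by the subgroups $W_{\sigma(x)}$. This is a proper cocompact $G$-complex. By Proposition \ref{prop:free} and Lemma \ref{lem:free}, it has dimension $2k+1$ and $X^{\free}/G$ is as stated. Define maps between $D(\widehat P,W_L)$ and the poset of Theorem \ref{thm:Davis}(a) by
\[
\alpha\bigl(x,wW_{\sigma(x)}\bigr)=wW_{\sigma(x)},\qquad\beta(wW_\tau)=\bigl(\inf\tau,\,wW_{\sigma(\inf\tau)}\bigr).
\]
Since $\tau\subseteq\sigma(\inf\tau)$, the map $\beta$ is well defined and $\alpha\beta\geqslant\mathrm{id}$. Since $x\leqslant\inf\sigma(x)$, we also have $\beta\alpha\geqslant\mathrm{id}$. Both maps are $G$-equivariant and reverse the order. Comparable equivariant order-preserving maps are equivariantly homotopic, so $\alpha$ and $\beta$ are inverse $G$-homotopy equivalences. Thus $X$ is a model for $\underline EG$.

(b) Let $T=\bigcup_{v\in S}P_{\leqslant v}$. The cones $|P_{\leqslant v}|$ cover $|T|$, and each of their non-empty intersections is a cone $|P_{\leqslant\inf\sigma}|$. The nerve of this cover is $L[S]$, so $L[S]\simeq|T|$ by the nerve theorem. The first claim follows from $\dim|P|=2k$. If the characteristic of $\K$ is not $p$, then Theorem \ref{Thm:Homology} gives $\ld(P)\leqslant k+1$ and $H_{k+1}(P)=0$. By Lemma \ref{lem:posets}(b), $H_n(T)=0$ for all $n\geqslant k+1$.
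\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Choose a set $\Pi$ of $m$ primes. For $p\in\Pi$, denote by $L(p)$, $Q(p)$, $G(p)$ and $X(p)$ the objects given by Theorem \ref{Thm:OnePrime}. Let $L$ be the join of the complexes $L(p)$, and put
\[
Q=\prod_{p\in\Pi}Q(p),\qquad G=\prod_{p\in\Pi}G(p)=W_L\rtimes Q,\qquad X=\prod_{p\in\Pi}X(p).
\]
The group $Q$ is finite and nilpotent, and $X$ is a cocompact model for $\underline EG$ of dimension $m(2k+1)$. The space $X^{\free}/G$ is the product of the spaces $X(p)^{\free}/G(p)$, so it is a non-empty manifold of that same dimension. By Lemma \ref{lem:lower},
\[
\cdfin(G)=\gdfin(G)=m(2k+1).
\]

A full subcomplex $L[S]$ is the join of full subcomplexes $L(p)[S_p]$. Over any field $\K$, the K\"unneth formula for joins reads
\[
\widetilde H_{n-1}(L[S];\K)\cong\bigoplus_{\sum n_p=n}\ \bigotimes_{p\in\Pi}\widetilde H_{n_p-1}\bigl(L(p)[S_p];\K\bigr).
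\]
At most one prime in $\Pi$ is the characteristic of $\K$. By Theorem \ref{Thm:OnePrime}(b), a non-zero summand has $n_p\leqslant2k+1$ for that prime and $n_p\leqslant k+1$ for all the others. So $\widetilde H_{n-1}(L[S];\K)=0$ for every field $\K$ whenever
\[
n>(m-1)(k+1)+(2k+1)=m(k+1)+k.
\]
As $L[S]$ is finite, the universal coefficient theorem gives $\widetilde H^{n-1}(L[S];\Z)=0$ in the same range. By Theorem \ref{thm:Davis}(b), $\vcd(G)=\vcd(W_L)\leqslant m(k+1)+k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Main}]
Let $k=\lfloor\sqrt{n+1}\rfloor-1\geqslant1$, so that $k^2+2k\leqslant n\leqslant k^2+4k+2$. Take $G$ and $X$ from the previous proof with $m=k$. Then $d=n-\vcd(G)$ satisfies $d\geqslant n-k^2-2k\geqslant0$. The group $G\times\Z^d$ has virtual cohomological dimension $n$, and $X\times\R^d$ is a cocompact model for it that satisfies the hypothesis of Lemma \ref{lem:lower}. Therefore
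\[
\gdfin(G\times\Z^d)=k(2k+1)+d\geqslant n+k^2-k\geqslant2n-5k-2.
\]
Finally, $5k+2\leqslant5\sqrt{n+1}-3\leqslant5\sqrt n$.
\end{proof}

\end{document}
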